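\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\reg}{{\mathrm{reg}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{org}{Organization of the article}

\begin{document}
\title{Tenseness of singular Riemannian foliations}
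\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every transversally complete singular Riemannian foliation admits a smooth adapted metric whose mean curvature form is basic and closed on each stratum. The transverse metric is changed only near the singular leaves, and by an arbitrarily small amount. This extends the tenseness theorems of Dom\'inguez and of Nozawa and Royo Prieto to foliations with leaves of varying dimension. We also construct a Riemannian flow on an open $4$-manifold which is not tense, so completeness cannot be omitted. As an application, we determine which transversally complete Riemannian foliations are taut.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A Riemannian metric on a foliated manifold $(M,\F)$ is {\em taut}, {\em tense} or {\em strongly tense} if the mean curvature form $\kappa$ of the leaves is, respectively, zero, basic, or basic and closed. The same words are used for a foliation which admits such a metric. Building on work of Haefliger~\cite{Hae}, Masa~\cite{Masa} and \'Alvarez L\'opez~\cite{AL} on tautness, Dom\'inguez obtained the fundamental existence result.

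\begin{theorem}[\cite{Dom}]\label{thm:dom}
Every Riemannian foliation on a closed manifold admits a tense bundle-like metric.
\end{theorem}

On possibly non-compact manifolds, Nozawa and Royo Prieto~\cite{NR} proved that transversally complete Riemannian foliations of dimension one are strongly tense. Nozawa~\cite{Noz} extended this to Riemannian foliations of any dimension with complete holonomy pseudogroup.

In these results all leaves have the same dimension. For the singular Riemannian foliations of Molino~\cite{Mol}, basic mean curvature is a frequent hypothesis, for instance in the study of the mean curvature flow~\cite{AR2} and of averaging~\cite{LR}. It holds for isometric actions, for foliations of Euclidean spaces and round spheres~\cite{AR1}, and for a Sasaki metric near a single leaf~\cite{ACG}. When $M$ is closed, Royo Prieto, Saralegi-Aranguren and Wolak~\cite{RSW1,RSW2} found a strongly tense metric on each stratum separately, and they showed that the resulting cohomology classes come from one class on $M$~\cite{RSW3}. Their metrics are not required to extend across the lower strata.

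\subsection{Main result}
We show that one smooth metric on $M$ can serve for all strata. An adapted metric is called {\em strongly tense} if its restriction to every stratum is strongly tense. The other terms are recalled in Section~\ref{sec:2}.

\begin{theorem}\label{thm:main}
Every transversally complete singular Riemannian foliation admits a strongly tense adapted metric.

More precisely, let $g$ be a transversally complete adapted metric on $(M,\F)$, let $O$ be a saturated open set containing the singular leaves, and let $\varepsilon>0$. Then there is a strongly tense adapted metric on $M$ whose transverse metric is $\varepsilon$-close to that of $g$, and equal to it outside $O$.
\end{theorem}

\begin{remark}
Nothing is assumed about the dimension, closedness or orientability of the leaves. For regular foliations the existence statement is contained in~\cite{Noz}, and in dimension one it is the main theorem of~\cite{NR}. For singular foliations it appears to be new even when $M$ is closed and all leaves are compact. Our proof uses Theorem~\ref{thm:dom}, but not the results of~\cite{NR,Noz}.
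\end{remark}

One may hope to remove the completeness hypothesis altogether. This is impossible already for regular flows, even if $\kappa$ is not required to be closed.

\begin{theorem}\label{thm:example}
There is a Riemannian foliation of dimension one on a connected open $4$-manifold which is not tense.
\end{theorem}

The following refinement of Theorem~\ref{thm:main} is not settled here.

\begin{question}
Can the transverse metric be kept fixed near the singular leaves too?
\end{question}

As in~\cite{NR}, the proof begins with a dichotomy. There, a flow with a non-compact leaf closure is shown to be an $\RR$-bundle, hence taut. The next result takes the place of this statement in any dimension.

\begin{theorem}\label{thm:dic}
Let $\F$ be a transversally complete singular Riemannian foliation on a connected manifold. Then either all leaf closures are compact or none is. If none is compact and $\F$ is regular, then every $1$-form vanishing on $T\F$ is the mean curvature form of a bundle-like metric with the given transverse metric.
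\end{theorem}

When the leaf closures are compact, we work upwards through the strata. The main point is that the volume density of a tense metric agrees, near any stratum and up to a basic factor, with that of a linear model (Proposition~\ref{prop:lin}). Hence the metric constructed so far can be glued to a Sasaki metric around the next stratum, and no equation has to be solved at a singular point. When no leaf closure is compact, we glue the linear models of all strata at once, show that the error is a smooth vector field, and push it to infinity along the leaves.

\subsection{Applications}

\subsubsection{Characterization of tautness}
On a closed manifold, tautness is equivalent to the vanishing of the \'Alvarez class~\cite{AL}. The following corollary, proved in Section~\ref{sec:4}, extends to any dimension the criterion given for flows in~\cite{NR}.

\begin{corollary}\label{cor:taut}
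Let $\F$ be a transversally complete regular Riemannian foliation on a connected manifold $M$. If some leaf closure is non-compact, then $\F$ is taut. Otherwise the mean curvature forms of all tense metrics are closed and define the same class in $H^1(M/\F)$, and $\F$ is taut if and only if this class is zero.
\end{corollary}

\subsubsection{The Laplacian}
Foliations with basic mean curvature on the regular stratum are called {\em generalized isoparametric} in~\cite{AR2}. This condition puts no restriction on the underlying foliation.

\begin{corollary}
A singular Riemannian foliation on a closed manifold is generalized isoparametric for some adapted metric. The Laplacian of this metric preserves the smooth basic functions.
\end{corollary}

\begin{proof}
Take the metric of Theorem~\ref{thm:main}. If $f$ is basic, then $\Delta f$ is basic on the regular stratum by~\eqref{eq:theta} below, hence everywhere by continuity.
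\end{proof}

\begin{org}
Section~\ref{sec:2} fixes the terminology. Theorem~\ref{thm:dic} is proved in Section~\ref{sec:3}. Section~\ref{sec:4} deals with a single stratum, and Section~\ref{sec:5} with its neighborhood. These results are combined in Section~\ref{sec:6} to prove Theorem~\ref{thm:main}. Section~\ref{sec:7} contains the example of Theorem~\ref{thm:example}.
\end{org}

\section{Fundamental notions}\label{sec:2}

\subsection{Foliations and metrics}
Manifolds are Hausdorff, second countable and without boundary, and $M$ is connected. Objects are smooth unless stated otherwise, and densities are positive.

A {\em singular foliation} $\F$ is a partition of $M$ into connected injectively immersed submanifolds, the leaves, whose tangent spaces $T_x\F$ are spanned by the {\em tangent fields}, that is, the vector fields everywhere tangent to the leaves. The leaf through $x$ is $L_x$. A function on an open set is {\em basic} if the tangent fields annihilate it. A vector field is {\em foliated} if its local flow preserves $T\F$. Tangent fields are foliated.

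\begin{definition}
A metric $g$ is {\em adapted} if every geodesic which is orthogonal to a leaf at one point is orthogonal to all leaves that it meets. Such geodesics are {\em horizontal}. The metric is {\em transversally complete} if the horizontal geodesics are defined for all time. We call $\F$ a (transversally complete) {\em singular Riemannian foliation} if it has a (transversally complete) adapted metric.
\end{definition}

For regular foliations, adapted means bundle-like. The following facts require no completeness; see~\cite[Chapter~6]{Mol} and~\cite[Section~2]{LT}. The {\em stratum} $\Sigma_k$, the union of the leaves of dimension $k$, is an embedded submanifold, possibly with components of different dimensions. The metric $g|_{\Sigma_k}$ is bundle-like, and a horizontal geodesic tangent to $\Sigma_k$ stays in it for a short time. The sets $\Sigma_{\le k}=\bigcup_{j\le k}\Sigma_j$ are closed. The top stratum $M_\reg$ is open, dense and connected. The other strata, whose leaves are called {\em singular}, have codimension at least two.

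\subsection{The conormal set}
Let $\pr\colon T^*M\to M$ be the projection, and let $N\subset T^*M$ be the closed set of covectors which vanish on $T\F$. A vector field $Y$ defines a function $\ell_Y(\xi)=\xi(Y)$ on $T^*M$. We regard the dual metric $g^*$ both as a quadratic function on $T^*M$ and as a map $T^*M\to TM$, so that $g^*df=\nabla f$. The geodesic flow on $T^*M$ is $\Phi_t$, and $\exp=\pr\circ\,\Phi_1$. The {\em transverse metric} of $g$ is $g^*|_N$. Two transverse metrics are {\em $\varepsilon$-close} if each is at most $1+\varepsilon$ times the other.

Let $\A$ be the sheaf of functions on $T^*M$ whose local Hamiltonian flow preserves $N$. (A similar Poisson formalism appears in~\cite{NS}.) By Bony's theorem~\cite{Bony}, the local flow of a vector field preserves a closed set if and only if, in local coordinates, the field is orthogonal to all exterior normals of the set. This is a pointwise linear condition along the set. Hence $\A$ is closed under sums, products and locally $C^\infty$ limits. Writing a bracket as a derivative along a flow, we see that it is also closed under Poisson brackets. Moreover:
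\begin{itemize}
\item $g^*\in\A$ if and only if $g$ is adapted;
\item $\ell_Y\in\A$ if and only if $Y$ is foliated;
\item $\A$ contains the basic functions, and $u\ell_X$ for every function $u$ and every tangent field $X$.
\end{itemize}
In particular, gradients of basic functions for adapted metrics are foliated.

For $\xi\in N$, let $C_\xi\subset T_\xi T^*M$ be the space of values at $\xi$ of the Hamiltonian fields $\Ham w$ of the local functions $w$ vanishing on $N$.

\begin{lemma}\label{lem:C}
The family $C$ is invariant under positive dilations and under the geodesic flow of any adapted metric. It annihilates $\A$, it is tangent to every Lagrangian submanifold contained in $N$, and $\pr_*C_\xi=T_x\F$ for $\xi\in N_x$.
\end{lemma}

\begin{proof}
The maps in question preserve $N$ and multiply the symplectic form by constants. Let $w$ vanish on $N$. Then $\{a,w\}=0$ on $N$ for $a\in\A$, and $\Ham w$ is tangent to any Lagrangian submanifold on which $w$ vanishes. The vector $\pr_*\Ham w(\xi)$ is the fiber derivative of $w$. It annihilates the linear space $N_x$, so it lies in $T_x\F$. Taking $w=\ell_X$ with $X$ tangent, we obtain all of $T_x\F$.
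\end{proof}

A {\em leaf path} is a piecewise smooth path in a leaf. It is an integral curve of a field $X_s=\sum_j a_j(s)X_j$, where the $X_j$ are finitely many tangent fields with compact support in any given neighborhood of the path. The cotangent lift of the flow of $X_s$ {\em transports} a covector $\xi\in N$ at the initial point to a curve $\xi_s$ in $N$ tangent to $C$. By Lemma~\ref{lem:C}, transport is a linear isometry for every adapted metric, and the curves $s\mapsto\exp(t\xi_s)$, where defined, are tangent to $T\F$. They are leaf paths, because the squared distance to a small plaque is basic near its center. This is the equifocality property of~\cite{AT,LT}.

\subsection{Mean curvature and densities}
Suppose first that $\F$ is regular. Let $H$ be a complement of $T\F$, let $\mu$ be a density on $M$, and let $\tau$ be a holonomy invariant transverse density. We define a $1$-form $\theta=\theta(H,\mu,\tau)$ by $\theta|_{T\F}=0$ and
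\begin{equation}\label{eq:theta}
\theta(Y)=\dv_\tau Y-\dv_\mu Y
\end{equation}
for local foliated sections $Y$ of $H$, where $\dv_\tau Y$ is computed in a local quotient. We write $\theta(g,\mu,\tau)$ when $H=(T\F)^{\perp g}$. If $g$ is bundle-like with transverse volume density $\tau_g$, the first variation formula gives $\kappa=\theta(g,\vol_g,\tau_g)$. For positive basic functions $b$ and $b'$,
\begin{equation}\label{eq:scale}
\theta(H,b\mu,b'\tau)=\theta(H,\mu,\tau)+d\log(b'/b)\;.
\end{equation}
Every $H$ is the horizontal bundle of a bundle-like metric with prescribed transverse and leafwise metrics. Since $\kappa$ depends only on $H$ and the leafwise metric, every mean curvature form is that of a bundle-like metric. For singular foliations we use these notions on the regular stratum.

\begin{definition}
A pair $(g,\mu)$ of an adapted metric and a density on an open set $U$ is {\em tense} if $\theta(g,\mu,\tau)$ is basic on $U_\reg$. Equivalently, $\dv_\mu(g^*df)$ is basic for every local basic function $f$ on $U_\reg$. A density is {\em good} if it belongs to a tense pair.
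\end{definition}

\begin{lemma}\label{lem:glue}
A tense pair remains tense when the density is multiplied by a positive basic function. If $(g_i,\mu)$ is tense on $U_i$ and $\{\phi_i\}$ is a basic partition of unity subordinate to $\{U_i\}$, then $g^*=\sum\phi_ig_i^*$ defines a tense pair $(g,\mu)$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:scale}. For the second, $g^*\in\A$, and the function $\dv_\mu(\phi_ig_i^*df)=\phi_i\dv_\mu(g_i^*df)+(g_i^*df)\phi_i$ is basic.
\end{proof}

\begin{lemma}\label{lem:vol}
Let $g$ be adapted and let $\mu$ be a density equal to $\vol_g$ near $\Sigma_0$. There is an adapted metric $g'$ with $\vol_{g'}=\mu$ and $g'^*\xi=g^*\xi$ for all $\xi\in N$.
\end{lemma}

\begin{proof}
Let $Q=\sum\ell_{X_i}^2$ for a locally finite family of tangent fields with no common zero outside $\Sigma_0$. At a point outside $\Sigma_0$, let $\lambda_j\ge0$ be the eigenvalues of $Q$ with respect to $g^*$. The map $a\mapsto\prod(1+a\lambda_j)$ is a diffeomorphism from $(-1/\max\lambda_j,\infty)$ onto $(0,\infty)$. So there is a unique function $a$ on $M\setminus\Sigma_0$ such that $g'^*=g^*+aQ$ is positive definite and $\vol_{g'}=\mu$. It is smooth by the implicit function theorem and vanishes near $\Sigma_0$. Extending it by zero, we get $g'^*\in\A$.
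\end{proof}

\section{A dichotomy on leaf closures}\label{sec:3}

\subsection{Tubes}\label{sec:tubes}
Let $g$ be any adapted metric and $\Sigma$ a stratum. Let $\pi\colon E\to\Sigma$ be its conormal bundle, with norm $r$ and homotheties $h_\lambda$, $\lambda>0$. A {\em tube} is a set $T=\{r<\rho\circ\pi\}$ on which $\exp$ is an open embedding, where $\rho$ is a positive continuous function on $\Sigma$ or on an open subset of it. We identify $T$ with its image.

Since $E$ is Lagrangian and lies in $N$, Lemma~\ref{lem:C} shows that $C|_E\subset TE$ and that $\exp_*C=T\F$ on a tube. Thus $\F|_T$ extends to a singular foliation of $E$, again called $\F$, which is invariant under all $h_\lambda$. The function $r^2$ is basic, and $\pi_*$ maps $T\F$ onto $T\F|_\Sigma$. This is a form of Molino's homothetic transformation lemma.

\subsection{The space of leaf closures}
In the rest of this section $g$ is transversally complete. For $K\subset M$ put
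\[
K^+=\{\exp\xi\mid \xi\in N|_K,\ |\xi|\le1\}\;.
\]
This set is compact if $K$ is, and $y\in\{x\}^+$ if and only if $x\in\{y\}^+$.

Let $P$ be a plaque around $x$. Every $y$ close enough to $x$ equals $\exp\xi$ for some $\xi\in N|_P$ with $|\xi|\le d(x,y)\le1$. Transporting this geodesic along either leaf, we get
\begin{equation}\label{eq:plus}
L_y\subset L_x^+\;,\qquad L_x\subset L_y^+\;,
\end{equation}
and we see that the Hausdorff distance $\bar d(x,y)$ between $L_x$ and $L_y$ is at most $d(x,y)$. By subdividing paths, the last inequality holds for all $x$ and $y$. Hence $\bar d(x,y)=d(x,L_y)$, and $\bar d$ makes the set $W$ of leaf closures a metric space. The projection $q\colon M\to W$ is continuous and open. So $W$ is locally compact and second countable, and the saturated open sets are the preimages of the open sets of $W$. The strata are preimages of locally closed sets.

\begin{lemma}\label{lem:W}
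\begin{enumerate}
\item[(i)] Either all leaf closures are compact or none is. In the first case $q$ is proper, so every neighborhood of a stratum contains a saturated open neighborhood of it.
\item[(ii)] Every saturated open neighborhood of a stratum contains a saturated tube around it.
\item[(iii)] Let $U$ be a saturated open subset of $M$ or of a stratum. Every cover of $U$ by saturated open sets has a subordinate basic partition of unity whose supports have compact images in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:plus}, compactness of $\overline{L_x}$ is a locally constant property of $x$, and a saturated neighborhood of $x$ lies in $(\overline{L_x})^+$.

(ii) Let $e(x)$ be the supremum of the $t\le1$ such that $d(\exp\xi,\Sigma)=|\xi|$ for all $\xi\in E_x$ with $|\xi|\le t$. It is locally bounded away from zero. It is constant on leaves, because so is $d(\cdot,\Sigma)$ and transport preserves $E$. Choose a positive continuous function $\rho\le e$ which is constant on leaves and at most the distance to the complement of the given neighborhood. The geodesics defined by $\{r<\rho\circ\pi\}$ minimize the distance to $\Sigma$ beyond their endpoints, so this set is a tube. Transporting one of them along the leaf of its endpoint gives a geodesic of the same length which again minimizes the distance to $\Sigma$, and so is normal to $\Sigma$. Hence the tube is saturated.

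(iii) Let $x$ lie in a stratum $\Sigma$. It suffices to find, for small $\delta>0$, a basic function $\phi\ge0$ with $\phi(x)>0$ which vanishes where $\bar d(\cdot,x)\ge3\delta$. Put $u=\max(0,\delta-\bar d(\cdot,x))$, and let $\beta\ge0$ be a smooth function with $\beta(0)>0$ and support in $(-\delta^2,\delta^2)$. For $y\in\Sigma$ define
\[
\psi(y)=\int_{T_y\Sigma\cap(T_y\F)^\perp}u(\exp v)\,\beta(|v|^2)\,dv\;.
\]
By transport, $\psi$ is constant on leaves. It vanishes where $\bar d(\cdot,x)\ge2\delta$. If $d(y,x)<3\delta$, the geodesics involved stay in a foliation chart of $\Sigma$ and project to short geodesics of its local quotient. There $\psi$ is the integral of $u$ against a smooth kernel. Using flows of tangent fields, we conclude that $\psi$ is smooth on $\Sigma$. Take $\phi=(\psi\circ\pi)\beta(r^2)$ on a fixed saturated tube and $\phi=0$ elsewhere. This function is smooth once the tube contains $\{\bar d(\cdot,x)\le3\delta\}$.
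\end{proof}

\subsection{Non-compact leaf closures}
Here we assume that no leaf closure is compact. The next lemma is a convexity property of the kind used by Duistermaat and H\"ormander~\cite{DH} to solve $Xu=f$.

\begin{lemma}\label{lem:escape}
For every compact set $K$ there is a compact set $K'\supset K$ such that, for $x\notin K'$, the set $D(x)$ of points joined to $x$ by leaf paths in $M\setminus K$ is not relatively compact.
\end{lemma}

\begin{proof}
Suppose that $x_n\to\infty$ and that each $D(x_n)$ is relatively compact. Then $L_{x_n}$ meets $K$. Let $\widehat K$ be a compact neighborhood of $K^{++}$. For large $n$ there is a leaf path $\gamma_n$ in $M\setminus K^{++}$ from a point $z_n\in\partial\widehat K$ to $x_n$. We may assume that $z_n\to z$. Take a plaque $P$ around $z$ disjoint from $K^{++}$. For large $n$, a horizontal geodesic $\sigma_n$ of length at most $1$ joins a point $p_n\in P$ to $z_n$.

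Fix such an $n$ and let $m$ be large. When $\sigma_m$ is transported along $\gamma_m$, its other end traces a leaf path in $M\setminus K^+$ starting at $p_m$. Precede it by a path in $P$ from $p_n$ to $p_m$, and transport $\sigma_n$ along the result. The other end of $\sigma_n$ traces a leaf path in $M\setminus K$ from $z_n$ to a point $y_m$ with $x_m\in\{y_m\}^{++}$. Since $z_n\in D(x_n)$, also $y_m\in D(x_n)$. So all these $x_m$ lie in the compact set $\bigl(\overline{D(x_n)}\bigr)^{++}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:drift}
Let $g_1$ be an adapted metric, $\mu$ a density and $Z$ a vector field on $M$. There is an adapted metric $g'$, with the transverse metric of $g_1$ and with $\vol_{g'}=\mu$, such that
\[
\dv_\mu(g'^*df)=\dv_\mu(g_1^*df)+Zf
\]
for every local basic function $f$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:Z}
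Z\otimes\mu=\sum_i L_{X_i}(Y_i\otimes\mu)
\end{equation}
for compactly supported fields $X_i$ and $Y_i$, where the $X_i$ are tangent and their supports form a locally finite family. Take a compact exhaustion with $K_0=K_1=\emptyset$ and $K_{n+1}\supset K_n'$; note that $K'=\emptyset$ is allowed for $K=\emptyset$.

Let $\zeta$ be of the form $Y\otimes\mu$, with compact support in $M\setminus K_{n+1}$. By Lemma~\ref{lem:escape}, each point of $\supp\zeta$ has a neighborhood which is moved out of $K_{n+2}$ by the time one map of the flow $\varphi_s$ of a field $\sum a_j(s)X_j$. Here the $X_j$ are tangent fields with compact support in $M\setminus K_n$. Split $\zeta$ into finitely many pieces $\eta$ supported in such neighborhoods, and use
\[
\eta-\varphi_{1*}\eta=\sum_jL_{X_j}\int_0^1a_j(s)\,\varphi_{s*}\eta\,ds\;.
\]
This gives $\zeta=S+\zeta'$, where $\zeta'$ has compact support in $M\setminus K_{n+2}$ and $S$ is a finite sum as in~\eqref{eq:Z} with tangent fields supported in $M\setminus K_n$. Now write $Z\otimes\mu=\sum_{n\ge0}\zeta_n$, with $\zeta_n$ compactly supported in $M\setminus K_{n+1}$. Starting from $\zeta'_{-1}=0$, decompose successively $\zeta_n+\zeta'_{n-1}=S_n+\zeta'_n$. Then $Z\otimes\mu=\sum S_n$, which is~\eqref{eq:Z}.

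Choose constants $b_i>0$ with $\sum_i b_i^{-1}\max|Y_i|_{g_1}^2<1$, and put
\[
g_2^*=g_1^*+\sum_i\bigl(2\ell_{X_i}\ell_{Y_i}+b_i\ell_{X_i}^2\bigr)\;.
\]
This function is positive definite, lies in $\A$ and equals $g_1^*$ on $N$. For basic $f$ we have $g_2^*df=g_1^*df+\sum(Y_if)X_i$, and by~\eqref{eq:Z},
\[
\dv_\mu\sum_i(Y_if)X_i=\sum_i\bigl([X_i,Y_i]+(\dv_\mu X_i)Y_i\bigr)f=Zf\;.
\]
Since $\Sigma_0=\emptyset$, Lemma~\ref{lem:vol} applied to $g_2$ gives $g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dic}]
The first claim is Lemma~\ref{lem:W}(i). To realize a form $\omega$, apply Proposition~\ref{prop:drift} with $g_1=g$, $\mu=\vol_g$ and $Z=g^*(\kappa-\omega)$, and use~\eqref{eq:theta}.
\end{proof}

\section{Good densities on a stratum}\label{sec:4}

In this section, $\Sigma$ is a saturated open subset of a stratum of a transversally complete singular Riemannian foliation with compact leaf closures. We consider only the regular foliation of $\Sigma$. By Lemma~\ref{lem:W}, it has basic partitions of unity with compact supports. Closed manifolds with a Riemannian foliation are included.

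\subsection{Basic mean curvature forms}
Part (i) below is due to Kamber and Tondeur~\cite{KT} for closed manifolds.

\begin{lemma}\label{lem:KT}
\begin{enumerate}
\item[(i)] If $(g,\mu)$ is tense on $\Sigma$, then $\theta(g,\mu,\tau)$ is closed.
\item[(ii)] If $(g_1,\mu_1)$ and $(g_2,\mu_2)$ are tense and $\int f\mu_1=\int f\mu_2$ for all compactly supported basic $f$, then $\theta(g_1,\mu_1,\tau)=\theta(g_2,\mu_2,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be any compactly supported basic function.

(i) Let $\{Y_i\}$ be a local orthonormal frame of horizontal foliated fields. The identity $\dv[Y,Y']=Y\dv Y'-Y'\dv Y$, applied to $\tau$ and $\mu$, gives $d\theta(Y_i,Y_j)=-\dv_\mu[Y_i,Y_j]^\top$, where $\top$ denotes the part tangent to the leaves. The tangent field $X=\sum_{i<j}d\theta(Y_i,Y_j)[Y_i,Y_j]^\top$ is globally defined. As $d\theta$ is basic, $\phi|d\theta|^2=-\dv_\mu(\phi X)$, which has integral zero.

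(ii) Call the two forms $\theta_1$ and $\theta_2$. Let $Y_1=\phi\,g_1^*(\theta_1-\theta_2)$ and let $Y_2$ be its $g_2$-horizontal part. Both fields are foliated, and~\eqref{eq:theta} gives $\int\theta_i(Y_1)\mu_i=\int(\dv_\tau Y_1)\mu_i$. The integrands are basic, so subtraction yields $\int\phi|\theta_1-\theta_2|_{g_1}^2\mu_1=0$.
\end{proof}

\subsection{Comparison of good densities}
We say that a density $\mu'$ is {\em related} to $\mu$ if $\mu'=(b+\dv_\mu X)\mu$ for a positive basic function $b$ and a tangent field $X$. The next lemma is a version of an argument of Haefliger~\cite{Hae}.

\begin{lemma}\label{lem:related}
A density related to a good density is good.
\end{lemma}

\begin{proof}
Replacing $\mu$ by $b\mu$ and $X$ by $X/b$, we may assume that $\mu'=u\mu$ with $u=1+\dv_\mu X$. Let $(g,\mu)$ be tense and let $Y$ be horizontal and foliated. Since $\dv_\mu Y$ is basic,
\begin{equation}\label{eq:comm}
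Y\dv_\mu X=\dv_\mu[Y,X]\;.
\end{equation}
The map $Y\mapsto Y'=Y-u^{-1}[Y,X]$ is linear over basic functions, so the fields $Y'$ span a complement of $T\F$. By~\eqref{eq:comm}, $\dv_{\mu'}Y'=u^{-1}\dv_\mu(uY-[Y,X])=\dv_\mu Y$ is basic.
\end{proof}

The converse on closed manifolds is essentially the degree zero case of the duality theorems of Masa and Dom\'inguez~\cite{Masa,Dom}. We give a direct proof.

\begin{lemma}\label{lem:closed}
If $\Sigma$ is a closed manifold, any good density $\mu_2$ is related to any other good density $\mu_1$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is connected and that the leaves have positive dimension. Take tense pairs $(g_i,\mu_i)$; by Lemma~\ref{lem:vol} we can arrange $\mu_1=\vol_{g_1}$. For a bundle-like metric on a closed manifold, the $L^2$-projection onto the closure of the basic functions preserves smoothness~\cite{AL,PR}. The projection $b$ of $\mu_2/\mu_1$ is positive, being a conditional expectation. Replace $\mu_1$ by $b\mu_1$, and adjust $g_1$ again so that $\mu_1=\vol_{g_1}$. By Lemma~\ref{lem:KT}(ii), the two pairs now have the same form $\theta$. Below, $H$, $\dv$ and $\Delta=\dv\nabla$ refer to $g_1$.

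Write $\mu_2=u\mu_1$, and write the horizontal bundle of $g_2$ as the graph of a map $B\colon H\to T\F$. For foliated sections $Y$ of $H$ we have $\dv_{\mu_2}(Y+BY)=\dv Y$, that is,
\begin{equation}\label{eq:u}
Yu=-\dv(uBY)\;.
\end{equation}
Let $\{Y_i\}$ be a local orthonormal foliated frame of $H$. Then $\Delta=\Delta_\F+\Delta_H$, where $\Delta_\F w=\dv(\nabla w)^\top$ and $\Delta_H=\sum(Y_i+\dv Y_i)Y_i$. For a bundle map $A\colon H\to T\F$ put
\[
DA=\sum_i\bigl([Y_i,AY_i]+(\dv Y_i)AY_i\bigr)\;.
\]
Two frames differ by an orthogonal matrix of basic functions, so this tangent field does not depend on the frame. By~\eqref{eq:comm}, if a function $w$ satisfies $Yw=\dv(AY)$ for all foliated sections $Y$ of $H$, then $\Delta_Hw=\dv DA$. With~\eqref{eq:u}, this gives $\Delta u=\dv X'$ for a tangent field $X'$. With~\eqref{eq:comm}, it gives $\Delta_H\dv X=\dv DA_X$ for every tangent field $X$, where $A_XY=[Y,X]$.

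Let $\Delta_\F$ act on tangent fields as minus the Hodge Laplacian of the leaves. Since $g_1$ is bundle-like, $\dv X$ is the leafwise divergence of $X$, so $\dv\Delta_\F X=\Delta_\F\dv X$. Therefore the operator $\mathcal LX=\Delta_\F X+DA_X$ on sections of $T\F$ satisfies
\[
\dv\circ\,\mathcal L=\Delta\circ\dv\;.
\]
It has the principal symbol of a Laplacian on $\Sigma$, hence compact resolvent. By Riesz--Schauder theory and elliptic regularity, $X'=X_0+\mathcal LX_1$ with $X_0$ and $X_1$ smooth and $\mathcal L^mX_0=0$ for some $m$. Then $\Delta^m\dv X_0=0$, so $\dv X_0$ is constant, and hence zero. Thus $\Delta(u-\dv X_1)=0$. Since $u$ has mean one, $u=1+\dv X_1$.
\end{proof}

We pass from closed manifolds to $\Sigma$ by doubling; compare~\cite{RSW1}.

\begin{proposition}\label{prop:extend}
\begin{enumerate}
\item[(i)] Every point of $\Sigma$ has a saturated open neighborhood which carries a good density, and on which any two good densities of $\Sigma$ are related.
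\item[(ii)] Let $U'\subset U$ be saturated open subsets of $\Sigma$, possibly empty, with $\overline{U'}\subset U$. For every good density on $U$, there is a good density on $\Sigma$ which agrees with it on $U'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a compactly supported basic function $f$ with $f(x)>0$, and a regular value $a\in(0,f(x))$. Foliate $\Sigma\times\RR$ by the leaves $L\times\{t\}$, and put $F=f-t^2$. Then $S=F^{-1}(a)$ is a closed manifold with a Riemannian foliation. Its part $\{t>0\}$ is identified with $\{f>a\}\subset\Sigma$, which therefore has a good density by Theorem~\ref{thm:dom}.

Let $\mu$ be good on $\Sigma$, with horizontal bundle $H$. Then $\mu\otimes|dt|$ is good with horizontal bundle $\widehat H=H\oplus\RR\partial_t$. Let $\mu_S$ be the density $(\mu\otimes|dt|)/|dF|$ on $S$. A foliated section $Y$ of $\widehat H\cap TS$ extends locally to a foliated section of $\widehat H$ with $YF=0$, and then $\dv_{\mu_S}Y=(\dv_{\mu\otimes|dt|}Y)|_S$. So $\mu_S$ is good. On $\{f>a\}$ it equals $\mu/(2\sqrt{f-a})$, a basic multiple of $\mu$. Lemma~\ref{lem:closed} for $S$ now gives the second claim.

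(ii) Let $\mu_i$ be good densities on saturated open sets covering $\Sigma$, and let $\{\phi_i\}$ be a subordinate basic partition of unity. Apply (i) to the finite intersections of these sets. It shows that, on a saturated neighborhood of any point, $\sum\phi_i\mu_i$ is related to one of the $\mu_i$. So it is good, by Lemmas~\ref{lem:related} and~\ref{lem:glue}. By (i), we can take a cover formed by $U$ and by subsets of $\Sigma\setminus\overline{U'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:taut}]
By Theorem~\ref{thm:dic} we may assume that the leaf closures are compact, and also that $\dim\F>0$. Tense metrics exist by Proposition~\ref{prop:extend}(ii) and Lemma~\ref{lem:vol}. Their mean curvature forms are closed by Lemma~\ref{lem:KT}(i). The volume densities $\mu_1$ and $\mu_2$ of two tense bundle-like metrics are locally related. The function $b$ in the relation is determined by $\int fb\mu_1=\int f\mu_2$ for compactly supported basic $f$, so it is globally defined. By Lemma~\ref{lem:KT}(ii) and~\eqref{eq:scale}, the two classes agree. Finally, if $\kappa=du$ with $u$ basic, Lemma~\ref{lem:vol} with $\mu=e^u\vol_g$ gives a taut metric.
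\end{proof}

\section{Linear models of strata}\label{sec:5}

In this section $g$ is any adapted metric, $\Sigma$ is a stratum, and the notation is that of Section~\ref{sec:tubes}.

\subsection{Sasaki metrics}
Versions of the following construction appear in~\cite{ACG,AIMS,AR3,MR}. We need the base metric to be arbitrary, and we need the precise relation with $g$.

In bundle coordinates $(x,v)$ on a tube, the blocks of $h_\lambda^*g^*$ have the form $g^{xx}(x,\lambda v)$, $\lambda^{-1}g^{xv}(x,\lambda v)$ and $\lambda^{-2}g^{vv}(x,\lambda v)$, with $g^{xv}(x,0)=0$. So, for $1$-forms $\alpha$ on $\Sigma$, we have locally smooth limits
\begin{equation}\label{eq:limits}
c=\lim_{\lambda\to0}\lambda^2h_\lambda^*g^*\;,\qquad
s_0(\alpha^\sharp)=\lim_{\lambda\to0}(h_\lambda^*g^*)\pi^*\alpha\;.
\end{equation}
Here $c\in\A$ is the dual of the Euclidean metric of the fibers, and $s_0$ is the horizontal lift of a linear connection on $E$. This connection preserves $r$ by the Gauss lemma. If $f$ is basic on an open subset of $\Sigma$, then $s_0(\nabla f)$ is a limit of foliated fields, so it is foliated.

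If $X$ is a tangent field on $M$, then $\Ham\ell_X$ restricts to a linear lift of $X|_\Sigma$ to $E$ which is tangent to $\F$. Using local frames of $T\F|_\Sigma$ and a partition of unity, we obtain a linear lift of $T\F|_\Sigma$ with values in $T\F$. Let $s$ be the metric connection given by this lift on $T\F|_\Sigma$ and by $s_0$ on its orthogonal complement. Then $s$ sends tangent fields to tangent fields and foliated fields to foliated fields.

Let $V=E_x$ be a fiber. The spaces $T\F\cap TV$ are spanned by the fields $X-s(\pi_*X)$ with $X$ tangent, and define a singular foliation $\F_V$ whose only point leaf is $0$. Let $B$ be a cubical foliation chart of $\Sigma$ centered at $x$. Composing the flows of the lifted coordinate fields, with the leafwise ones applied last, we get a trivialization
\begin{equation}\label{eq:triv}
(E|_B,\F)\cong(B,\F)\times(V,\F_V)
\end{equation}
which is a linear isometry on each fiber. Since $c\in\A$, the Euclidean metric $g_V$ is adapted to $\F_V$. Thus $\F_V$ is an {\em infinitesimal foliation}, by which we mean a singular Riemannian foliation of a Euclidean space which is invariant under positive homotheties and has $\{0\}$ as a leaf. The leaves of such a foliation lie in spheres.

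For any bundle-like metric $g_\Sigma$ on $\Sigma$, define the {\em Sasaki metric} $g_E$ by
\[
g_E^*=c+\sum_i\ell_{s(Y_i)}^2\;,
\]
where $\{Y_i\}$ is a local $g_\Sigma$-orthonormal frame of $T\Sigma$. The frame can be chosen foliated, so $g_E$ is adapted. If $g_\Sigma$ and $g|_\Sigma$ have the same transverse metric, then $g_E^*=g^*$ on $N|_\Sigma$.

\subsection{Mean curvature of the linear model}
The fact that $\kappa$ is basic in the next lemma is due to Alexandrino and Radeschi~\cite{AR1}. We include a proof which does not need closed leaves. For the exactness of $\kappa$, compare~\cite{RSW3}.

\begin{lemma}\label{lem:euclid}
An infinitesimal foliation $(V,\F_V)$ has an invariant transverse density $\tau_V$ on $V_\reg$ with $\theta(g_V,dv,\tau_V)=0$, where $dv$ is the Lebesgue density. It can be chosen naturally with respect to foliated linear isometries, and homotheties multiply it by constants.
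\end{lemma}

\begin{proof}
Let $\xi_s$ be transported along a path in a regular leaf $L$ by a field $X_s$, and let $L'$ be the leaf containing $\exp\xi_s$. The Lagrangian submanifolds $\Lambda=\Phi_1(N|_L)$ and $\Lambda'=N|_{L'}$ are preserved by the Hamiltonian flow of $\ell_{X_s}\circ\Phi_{-1}$, by Lemma~\ref{lem:C}. So the dimension of $T\Lambda\cap T\Lambda'$ at $\Phi_1\xi_s$ does not depend on $s$. This intersection contains $C$, so it projects onto $TL'$, and the kernel of the projection is the annihilator of $\pr_*T\Lambda$. Hence the corank of the normal exponential map of $L$ at $\xi_s$ is constant. This corank is the multiplicity of $1$ as an eigenvalue of the shape operator of $\xi_s$. Applying this to all multiples of $\xi_s$, we see that the trace of the shape operator is constant. Thus $\kappa$ is basic on $V_\reg$, and it is closed by Lemma~\ref{lem:KT}(i).

A loop in $V_\reg$ bounds a disk transverse to all strata, which meets the singular set only in components of strata of codimension two. By~\eqref{eq:triv}, the normal planes of such a component are foliated by concentric circles, which consist of regular points. So the disk has finitely many singular points, and the loop is homologous in $V_\reg$ to a sum of circles lying in leaves. Therefore $\kappa=-d\log J$ for a positive basic function $J$ on $V_\reg$, unique up to a constant factor. Fix the factor by $\int_{|v|<1}\arctan(\log J)\,dv=0$, and put $\tau_V=J\tau_{g_V}$. The claims follow from~\eqref{eq:scale} and $h_\lambda^*\kappa=\kappa$.
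\end{proof}

Given a density $\mu_\Sigma$ and an invariant transverse density $\tau_\Sigma$ on $\Sigma$, we put, fiber by fiber,
\[
\mu_E=\mu_\Sigma\otimes dv\quad\text{on }E\;,\qquad
\tau_E=\tau_\Sigma\otimes\tau_V\quad\text{on }E_\reg\;.
\]
These are products in the trivializations~\eqref{eq:triv}, so $\tau_E$ is smooth and invariant. The horizontal bundle of $g_E$ on $E_\reg$ is $s(H_\Sigma)\oplus H_V$, where $H_\Sigma$ and $H_V$ are those of $g_\Sigma$ and $g_V$. If $Y$ is foliated on $\Sigma$, the flow of $s(Y)$ acts between fibers by foliated linear isometries, so it preserves $dv$ and $\tau_V$. Together with Lemma~\ref{lem:euclid}, this gives
\begin{equation}\label{eq:sasaki}
\theta(g_E,\mu_E,\tau_E)=\pi^*\theta(g_\Sigma,\mu_\Sigma,\tau_\Sigma)\;.
\end{equation}
In particular, $(g_E,\mu_E)$ is tense if $(g_\Sigma,\mu_\Sigma)$ is. Conversely, every tense pair has a density of this form, up to a basic factor.

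\begin{proposition}\label{prop:lin}
Let $(g,\mu)$ be tense on a tube $T$ of $g$ over an open subset of $\Sigma$. Put $g_\Sigma=g|_\Sigma$, and define $\mu_\Sigma$ by requiring $\mu=\mu_E$ along the zero section.
\begin{enumerate}
\item[(i)] The function $b=\mu/\mu_E$ is basic on $T$.
\item[(ii)] The form $\theta_\Sigma=\theta(g_\Sigma,\mu_\Sigma,\tau_\Sigma)$ is basic.
\item[(iii)] If $\theta(g,\mu,\tau_g)$ is closed, then $\theta(g,\mu_E,\tau_E)=\pi^*\theta_\Sigma$, and $\theta_\Sigma$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Euler field is $R=\frac12\nabla r^2$. So $\dv_\mu R$ is basic on $T_\reg$, hence on $T$. As $\dv_{\mu_E}R=\rank E$, the function $R\log b$ is basic. So is
\[
\log b=\int_0^1h_\lambda^*(R\log b)\,\frac{d\lambda}{\lambda}\;.
\]

(ii) By (i), $\theta=\theta(g,\mu_E,\tau_E)$ is basic. Since $h_\lambda$ multiplies $\mu_E$ and $\tau_E$ by locally constant factors, $h_\lambda^*\theta=\theta(h_\lambda^*g,\mu_E,\tau_E)$. Near a point of $E_\reg$, take a frame of $N$ formed by forms $\pi^*df_i$, with $f_i$ basic, and by forms $\xi_j$ which restrict to a conormal frame of $\F_V$. The horizontal bundle of $h_\lambda^*g$ is spanned by the fields $(h_\lambda^*g^*)\pi^*df_i$ and $\lambda^2(h_\lambda^*g^*)\xi_j$. By~\eqref{eq:limits}, they converge to a frame of $s(H_\Sigma)\oplus H_V$. By~\eqref{eq:sasaki}, $h_\lambda^*\theta$ therefore converges locally smoothly to $\pi^*\theta_\Sigma$ on $E_\reg$. Hence $\theta_\Sigma$ is basic.

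(iii) Now $\theta$ is closed by~\eqref{eq:scale}, and $\theta(R)=\dv_{\tau_E}R-\dv_{\mu_E}R$ is locally constant. So $L_R\theta=0$, and $\theta=\lim h_\lambda^*\theta=\pi^*\theta_\Sigma$.
\end{proof}

\subsection{Comparison of the transverse densities}
The next result is needed only when no leaf closure is compact. It uses two known theorems. The leaf closures of an infinitesimal foliation form a singular Riemannian foliation for the same metric~\cite{AR3}. For an infinitesimal foliation with compact leaves, averaging over the leaves, which is the $L^2$-projection onto the functions constant on leaves, preserves smoothness~\cite{LR}.

\begin{lemma}\label{lem:ratio}
Let $T\subset E$ and $T'\subset E'$ be tubes around two strata. Then $\tau_E/\tau_{E'}$ extends to a smooth positive function on $T\cap T'$.
\end{lemma}

\begin{proof}
Consider products $\RR^l\times V$, where $\RR^l$ has one leaf and $V$ has an infinitesimal foliation. Call an invariant transverse density $\tau$, defined at the regular points near $y$, {\em standard at $y$} if a germ of foliated diffeomorphism $(M,y)\to(\RR^l\times V,0)$ takes $\tau$ to $u\tau_V$, with $u$ smooth and positive near $0$.

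By~\eqref{eq:triv}, $\tau_E$ is standard along the zero section; here the transverse directions of $\Sigma$ are added to $V$. We claim that it is standard everywhere. By~\eqref{eq:triv} again, it suffices to show that $\tau_V$ is standard at each $y\in V$. Apply Proposition~\ref{prop:lin} to $(g_V,dv)$ along the stratum of $y$, whose conormal bundle we call $E''$. Near $y$ we get $dv=b\mu_{E''}$ and $\theta(g_V,\mu_{E''},\tau_{E''})=dw$, with $b>0$ and $w$ smooth and basic. The regular part of a connected open set is connected. So, by~\eqref{eq:scale}, $\tau_V$ is a constant multiple of $be^{-w}\tau_{E''}$ near $y$. This proves the claim.

It remains to compare two densities which are standard at the same point. A germ of foliated diffeomorphism $(\RR^l\times V_1,0)\to(\RR^l\times V_2,0)$ induces, by restriction and projection, such a germ $(V_1,0)\to(V_2,0)$. An invariant transverse density is determined near $0$ by its restriction to $V_1$. We thus have two triples $(g_i,\mu_i,\tau_i)$ with $\theta=0$ on a ball around $0\in V_1$, the first of them Euclidean, and we must show that $\tau_2/\tau_1$ extends to a smooth positive function. The average $b$ of $\mu_2/\mu_1$ over the leaf closures is smooth and positive, by the theorems just quoted. Lemma~\ref{lem:KT}(ii) and~\eqref{eq:scale} give
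\[
-d\log b=\theta(g_1,b\mu_1,\tau_1)=\theta(g_2,\mu_2,\tau_1)=-d\log(\tau_2/\tau_1)
\]
on the regular part of the ball. So $\tau_2/\tau_1$ is a constant multiple of $b$.
\end{proof}

\section{Strongly tense metrics on singular Riemannian foliations}\label{sec:6}

We now prove Theorem~\ref{thm:main}. It suffices to construct an adapted metric $g'$, with the required transverse metric, which is strongly tense on $M_\reg$. Indeed, Proposition~\ref{prop:lin} applied to $(g',\vol_{g'})$ then shows that $g'$ is strongly tense on every stratum. By Lemma~\ref{lem:W}(i) there are two cases.

\subsection{Compact leaf closures}
Let $p$ be the dimension of the regular leaves, and choose $\delta>0$ with $(1+\delta)^{p+1}\le1+\varepsilon$. For $k=-1,0,\dots,p$ we construct an adapted metric $g_k$ on $M$, a saturated open set $U_k\supset\Sigma_{\le k}$ and a density $\mu_k$ on $U_k$. We start with $g_{-1}=g$ and $U_{-1}=\emptyset$, and for $k\ge0$ we require:
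\begin{enumerate}
\item[(a)] $(g_k,\mu_k)$ is tense on $U_k$;
\item[(b)] $\mu_k=\vol_{g_k}$ near $\Sigma_0$;
\item[(c)] the transverse metrics of $g_k$ and $g_{k-1}$ are $\delta$-close, and equal outside $O$.
\end{enumerate}

Assume that step $k-1$ is done. Put $\Sigma=\Sigma_k$, and form the tubes and the linear model of $\Sigma$ with the metric $g_{k-1}$. Choose saturated open sets with
\[
\Sigma_{\le k-1}\subset U''\;,\qquad \overline{U''}\subset U'\;,\qquad \overline{U'}\subset U_{k-1}\;.
\]
By Proposition~\ref{prop:lin}(ii), $\mu_{k-1}$ induces a good density on $\Sigma\cap U_{k-1}$. By Proposition~\ref{prop:extend}(ii), there is a good density $\mu_\Sigma$ on $\Sigma$ which agrees with it on $\Sigma\cap U'$. Choose $g_\Sigma$, with the transverse metric of $g_{k-1}|_\Sigma$, so that $(g_\Sigma,\mu_\Sigma)$ is tense. For $k=0$ we take $g_\Sigma=g|_\Sigma$ and $\mu_\Sigma=\vol_{g_\Sigma}$, so that $\mu_E=\vol_{g_E}$. By~\eqref{eq:sasaki}, $(g_E,\mu_E)$ is tense.

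Take a tube $T$ around $\Sigma$ so thin that $g_E$ and $g_{k-1}$ have $\delta$-close transverse metrics on $T$, and that $T\subset O$ if $k<p$. This is possible because $N$ is closed and the two transverse metrics agree along $\Sigma$. We also require its radius at $x$ to be at most $\max\{d(x,U''),d(x,M\setminus U')\}$, where $d$ is the distance of $g_{k-1}$. Then every fiber of $T$ which meets $U''$ lies in $U'$. By Proposition~\ref{prop:lin}(i), $\mu_{k-1}/\mu_E$ is basic on $T\cap U''$.

The set $\Sigma\setminus U''=\Sigma_{\le k}\setminus U''$ is closed and saturated. By parts (i) and (iii) of Lemma~\ref{lem:W}, whose conclusions do not involve the metric, there is a basic function $\phi\colon M\to[0,1]$ with support in $T$ which equals $1$ on a saturated open neighborhood $U$ of $\Sigma\setminus U''$. Put
\[
U_k=U\cup U''\;,\qquad
g_k^*=\phi g_E^*+(1-\phi)g_{k-1}^*\;,\qquad
\mu_k=\phi\mu_E+(1-\phi)\mu_{k-1}\;.
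\]
The pair $(g_k,\mu_k)$ equals $(g_E,\mu_E)$ on $U$, and $(g_{k-1},\mu_{k-1})$ on $U''\setminus\supp\phi$. On $T\cap U''$, the density $\mu_k$ is a basic multiple of both $\mu_E$ and $\mu_{k-1}$, so the pair is tense by Lemma~\ref{lem:glue}. This gives (a). Property (b) holds for $k=0$ by construction, and it persists because $T$ does not meet $\Sigma_{\le k-1}$. Property (c) follows from the choice of $T$ if $k<p$. If $k=p$, then $E$ has rank zero and the transverse metric does not change.

Since $U_p=M$, Lemma~\ref{lem:vol} turns $(g_p,\mu_p)$ into an adapted metric $g'$ with the same transverse metric and with basic mean curvature form on $M_\reg$. This form is closed by Lemma~\ref{lem:KT}(i).

\subsection{Non-compact leaf closures}
For each stratum $\Sigma_k$, form the linear model with the metric $g$. Let $(g_k,\mu_k,\tau_k)$ now denote the triple $(g_E,\mu_E,\tau_E)$ built from $g|_{\Sigma_k}$, its volume density and its transverse volume density. On a saturated tube, the set over which $g_k^*/g^*$ lies strictly between $(1+\varepsilon)^{-1}$ and $1+\varepsilon$ on the nonzero covectors of $N$ is open and contains $\Sigma_k$. It is saturated, because transport is isometric for both metrics. By Lemma~\ref{lem:W}(ii), it contains a saturated tube $T_k$, which we take inside $O$ if $\Sigma_k$ is singular. For the regular stratum, $T_k=M_\reg$ and $g_k=g$.

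Take a basic partition of unity $\{\phi_k\}$ subordinate to $\{T_k\}$, and put
\[
\hat g^*=\sum_k\phi_kg_k^*\;,\qquad \tau=\sum_k\phi_k\tau_k\;,\qquad \mu=\vol_g\;.
\]
The metric $\hat g$ is adapted and its transverse metric is as required. By Lemma~\ref{lem:ratio}, $\tau/\tau_k$ extends to a smooth positive function on $T_k$. Let $\kappa_k$ be the mean curvature form of $g|_{\Sigma_k}$. Then
\[
\alpha_k=\pi^*\kappa_k+d\log(\tau/\tau_k)-d\log(\mu/\mu_k)
\]
is a smooth $1$-form on all of $T_k$, and $Z=\sum_k\phi_k\,g_k^*\alpha_k$ is a smooth vector field on $M$. For a local basic function $f$ on $M_\reg$, equation~\eqref{eq:sasaki} gives
\[
\dv_\tau(\hat g^*df)-\dv_\mu(\hat g^*df)=\sum_k\phi_k\,\alpha_k(g_k^*df)=Zf\;.
\]
Proposition~\ref{prop:drift} provides an adapted metric $g'$ with the transverse metric of $\hat g$ and with $\theta(g',\vol_{g'},\tau)=0$. By~\eqref{eq:scale}, its mean curvature form on $M_\reg$ is $d\log(\tau_{g'}/\tau)$, which is basic and closed. This completes the proof of Theorem~\ref{thm:main}. \qed

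\section{A Riemannian flow which is not tense}\label{sec:7}

We start from Carri\`ere's flow~\cite{Car} and make the loop which detects its \'Alvarez class contractible. We do so in such a way that the compact leaf closures remain dense, which forces every basic mean curvature form to be closed.

Let $A\in\SL(2;\ZZ)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$, and choose linear coordinates on $\RR^2$ with $A(x,y)=(\lambda x,\lambda^{-1}y)$. Let $\TT^3_A$ be the quotient of $\TT^2\times\RR$ by $(w,t)\mapsto(Aw,t+1)$. The foliation in the direction $\partial_x$ has the invariant transverse metric $\lambda^{2t}dy^2+dt^2$. The loop $\gamma=\{w=0\}$ generates $H_1(\TT^3_A;\RR)$. For a small open interval $I$ around $0$, the functions $(\lambda^{-t}x,\lambda^ty,t)$ identify a neighborhood of $\gamma$ with $I\times I\times\RR/\ZZ$, foliated by the first factor.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
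Let $D_a=\{z\in\mathbb C\mid|z|<a\}$, and embed $I$ as an arc in $\mathbb S^1$. Consider
\[
M_+=\TT^3_A\times(1,2)\;,\qquad M_0=I\times I\times D_2\;,\qquad M_-=\mathbb S^1\times I\times D_1\;.
\]
The first carries Carri\`ere's flow on each slice, and the other two are foliated by their first factors. Glue the part $\{|z|>1\}$ of $M_0$ to $I\times I\times\RR/\ZZ\times(1,2)\subset M_+$ by $z=\rho e^{2\pi it}$, where $\rho\in(1,2)$. Glue the part $\{|z|<1\}$ to $M_-$ by the inclusion $I\subset\mathbb S^1$. The resulting space $M$ maps continuously to $D_2$, and each fiber lies in one of the three open pieces. So $M$ is Hausdorff. It is a connected open $4$-manifold with a foliation $\F$ of dimension one.

The product transverse metric of $\TT^3_A\times(\frac12,2)$ defines a metric on $I\times(D_2\setminus\overline{D_{1/2}})$. Choose a metric on $I\times D_2$ which agrees with it for $|z|>\frac34$. This gives invariant transverse metrics on $M_0$ and $M_-$, compatible with each other and with that of $M_+$. Hence $\F$ is Riemannian.

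Suppose that a metric on $M$ has basic mean curvature form $\kappa$. We may assume that it is bundle-like. The foliated manifolds $M_+\cong\TT^3_A\times\RR$ and $M_-\cong\mathbb S^1\times\RR^3$ admit complete bundle-like metrics and have compact leaf closures. By Lemma~\ref{lem:KT}(i), $d\kappa=0$ on the dense set $M_+\cup M_-$, hence on $M$. The loop $\gamma\times\{\frac32\}$ bounds a disk in $M_0$, so $\kappa$ has integral zero along it. Therefore the restriction of $\kappa$ to $S=\TT^3_A\times\{\frac32\}$ equals $du$ for a basic function $u$.

This restriction is the mean curvature form of the induced metric $g_S$. Put $\tau=\lambda^t|dy\wedge dt|$. By~\eqref{eq:scale}, we have $\theta(g_S,\mu,\tau)=0$ for a basic multiple $\mu$ of $\vol_{g_S}$. The horizontal part $Y$ of the foliated field $\partial_t$ then satisfies
\[
\dv_\mu Y=\dv_\tau\partial_t=\log\lambda>0\;,
\]
which is impossible on the closed manifold $S$.
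\end{proof}

\end{document}
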